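\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\cA{\mathcal{A}}
\newcommand{\ideal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator\HK{HK}
\DeclareMathOperator\End{End}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\rank{rank}

\begin{document}

\title{Frobenius on binomial rings}
\author{Claude}
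\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hilbert--Kunz function of every local ring of a binomial scheme
over a perfect field is shown to be eventually a quasi-polynomial.  In
contrast to monomial and toric rings, binomial rings need not have
finite $F$-representation type, even if they are $F$-pure.  The toric
face rings of finite $F$-representation type are classified.  They are
those in which no closed walk through the faces induces a linear map
of infinite order, a condition that does not involve the
characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a Noetherian ring of prime characteristic~$p$ and let
$q=p^e$.  The Frobenius pushforward $F^e_*A$ is the group $A$ with
$a\in A$ acting as multiplication by~$a^q$.  Much of the singularity
theory of $A$ is expressed through the size of these modules and the
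way they decompose.

\begin{defn}\label{d:main}
If $(A,\mm)$ is local, its \emph{Hilbert--Kunz function} $\HK_A(q)$ is
the length of $A/\ideal{a^q : a\in\mm}$.  A ring $A$ has \emph{finite
$F$-representation type} (FFRT) if there is a finite list of finitely
generated $A$-modules such that every $F^e_*A$ is isomorphic to a
finite direct sum of modules from the list.
\end{defn}

Monsky proved that $\HK_A(q)/q^{\dim A}$ converges~\cite{Monsky}.  The
limit, called the Hilbert--Kunz multiplicity, can be
irrational~\cite{Brenner}, and the lower order terms are understood
for few rings~\cite{Chan}.  Finite $F$-representation type is due to
Smith and Van den Bergh~\cite{SVdB}.  It forces rational Hilbert--Kunz
multiplicities~\cite{Seibert,Yao} and finiteness of the associated
primes of local cohomology~\cite{TT,HNB,DaoQuy}, but it too has been
decided for few rings.

Two classes behave well in both respects.  Quotients by monomial
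ideals have eventually polynomial Hilbert--Kunz functions~\cite{Conca}
and FFRT~\cite{TT}.  Normal affine monoid rings have quasi-polynomial
Hilbert--Kunz functions~\cite{Bruns} and FFRT~\cite{SVdB}.  Without
normality, affine monoid rings still have rational
multiplicities~\cite{Eto} and FFRT~\cite{Shibuta}.  The common
generalization of the two classes is that of \emph{binomial rings},
the quotients of polynomial rings by ideals whose generators have at
most two terms~\cite{ES}.  Here Hilbert--Kunz functions have been
determined in special cases such as
hypersurfaces~\cite{Conca,Upadhyay}.  The closest general result is
that of Batsukh and Brenner~\cite{BB}.  For rings whose monomials form
a semipositive, reduced and cancellative binoid, they show that the
Hilbert--Kunz multiplicity is a rational number independent of the
characteristic.  Their class includes all toric face rings, which are
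glued from affine monoid rings along faces~\cite{Stanley,BKR,OY}.  To
our knowledge it has remained open, even within this class, whether
the Hilbert--Kunz function is a quasi-polynomial and whether FFRT
holds.

We answer both questions.  By Theorem~\ref{t:HK}, the Hilbert--Kunz
function is eventually a quasi-polynomial at every prime of every
binomial ring over a perfect field.  The ring may be non-reduced and
the coefficients are arbitrary.  The second answer is negative:
Examples~\ref{e:three} and~\ref{e:four} are standard graded toric face
rings that fail FFRT in every characteristic.  The obstruction is a
holonomy, obtained by transporting vectors along walks through the
faces.  Theorem~\ref{t:holonomy} says that there is no other: a toric
face ring, and more generally the ring of any positive, reduced and
cancellative binoid, has FFRT if and only if its holonomy is finite.
For cancellative binoids with nilpotents, Theorem~\ref{t:sources}
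gives a less explicit combinatorial criterion.  Without cancellation
we have only a sufficient condition (see Example~\ref{e:noncanc}).

The proof in Section~\ref{s:HK} is short.  It combines a theorem of
Eilenberg and Sch\"utzenberger on congruences with counting in
Presburger arithmetic.  Such counting has been used before for
monomial ideals and finely graded modules~\cite{DM,DMMOW}.  Most of
the work goes into FFRT.  The pushforward splits along the connected
components of a graph on the monomials, but a large component might
split further in a basis that is not monomial.
Lemma~\ref{l:multiplicities} limits this.  Its proof uses the
description of homomorphisms by pairs of vertices that
Crawley-Boevey~\cite{CB} and Krause~\cite{Krause} developed for tree
and band modules.  Section~\ref{s:holonomy} then compares the sizes of
the components with the holonomy.

\subsection*{Conventions and notation}
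Let $\kk$ be a field, $S=\kk[x_1,\dots,x_n]$, $I\subsetneq S$ a
binomial ideal, and $R=S/I$.  For $u\in\NN^n$, let $|u|$ be the sum of
its entries; vectors are compared entrywise.  A \emph{congruence} on
$\NN^n$ is an equivalence relation that is preserved by translation.
The congruence of $I$ relates $u$ and $v$ if $x^u-cx^v\in I$ for some
$c\in\kk^*$.  One monomial from each class outside $I$ gives a
$\kk$-basis of~$R$, because normal forms of terms are terms
\cite[Proposition~1.1]{ES}.  The ideal $I$ is \emph{unital} if it is
generated by monomials and differences of monomials.  Its congruence
then depends only on the generators and not on~$\kk$.  A
\emph{quasi-polynomial} is a polynomial in $s\in\NN$ whose
coefficients are periodic functions of $s$ with rational values.

\section{Hilbert--Kunz functions}\label{s:HK}

A subset of $\NN^m$ is \emph{definable} if it is described by a first
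order formula in $(\NN,+,\le)$, and \emph{semilinear} if it is a
finite union of sets $a+\NN b_1+\dots+\NN b_r$ with $a,b_i\in\NN^m$.
We use three known facts.
\begin{enumerate}
\item[(P1)] A set is definable if and only if it is
semilinear~\cite{GS}.
\item[(P2)] Every congruence on $\NN^m$ is a semilinear subset
of~$\NN^{2m}$ \cite{EilSch}.
\item[(P3)] If $Z\subseteq\NN^m\times\NN$ is definable and its fibers
$Z_s$ over $s\in\NN$ are finite, then $|Z_s|$ agrees with a
quasi-polynomial for all large~$s$ \cite{Woods}.
\end{enumerate}
Upward closed subsets of $\NN^m$ are definable by Dickson's lemma.

\begin{lemma}\label{l:count}
Let $\approx$ be a congruence on $\NN^m$, let $Y$ be a definable union
of classes, and let $a_1,\dots,a_r\in\NN^m$.  Let $\nu(s)$ be the
number of classes in $Y$ that contain no vector $v$ with $v\ge sa_i$
for some~$i$.  If $\nu$ is finite, it is eventually a
quasi-polynomial.
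\end{lemma}
\begin{proof}
Every class has a lexicographically least element.  Thus $\nu(s)$
counts those $u\in Y$ such that every $v\approx u$ is
lexicographically at least $u$ and satisfies none of the inequalities
$v\ge sa_i$.  By (P1) and (P2) this is a definable condition on
$(u,s)$, and (P3) applies.
\end{proof}

\begin{prop}\label{p:monomial}
Let $\kk$ be any field and let $x^{a_1},\dots,x^{a_r}$ generate an
ideal of finite colength in~$R$.  Then
$\dim_\kk R/\ideal{x^{sa_1},\dots,x^{sa_r}}$ is eventually a
quasi-polynomial in~$s$.  If $I$ is unital, this function does not
depend on~$\kk$.
\end{prop}
\begin{proof}
An ideal of $R$ generated by monomials is spanned by those basis
elements whose class contains a multiple of a generator.  Apply
Lemma~\ref{l:count} to the congruence of $I$ and
$Y=\{u : x^u\notin I\}$.
\end{proof}

The function in Proposition~\ref{p:monomial} is nondecreasing, so its
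leading coefficient is a rational constant.  This gives the
rationality theorem of~\cite{BB} without using reducedness or
cancellation.  At points other than the origin some indeterminates are
units, and their action has to be taken into account.

\begin{thm}\label{t:HK}
Let $R$ be a binomial ring over a perfect field of characteristic~$p$
and let $\pp$ be any prime of~$R$.  There is a quasi-polynomial that
agrees with $\HK_{R_\pp}(q)$ for all large $q=p^e$.  In particular,
$\sum_e\HK_{R_\pp}(p^e)\,t^e$ is a rational function.
\end{thm}
\begin{proof}
We first treat a $\kk$-rational point, over an arbitrary field of
characteristic~$p$.  After scaling and renaming the indeterminates,
$\pp=\ideal{y_1-1,\dots,y_l-1,z_1,\dots,z_m}$.  Let
$T=\kk[y_1^{\pm1},\dots,y_l^{\pm1}]$ and let $R'$ be obtained from $R$
by inverting all~$y_j$.  This is again a binomial ring, so its nonzero
monomials $y^gz^u$, taken up to scalars, form a basis.  For
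$u\in\NN^m$ put $M_u=Tz^u\subseteq R'$.  Two of these modules are
equal or have no basis element in common.  Hence $R'$ is the direct
sum of the distinct~$M_u$.  The relation $M_u=M_v$ is a congruence
$\approx$ on~$\NN^m$, and $\ideal{z_1^q,\dots,z_m^q}$ is the sum of
the $M_u$ for which some $u_i\ge q$.

Write $M_u\cong T/\fa_u$.  If $u\le v$, then $\fa_u\subseteq\fa_v$.
Only finitely many ideals $\fa_u$ occur, since otherwise Dickson's
lemma would yield a strictly ascending chain in~$T$.  Each set
$Y_\fa=\{u:\fa_u=\fa\}$ is therefore a finite Boolean combination of
upward closed sets, and so it is a definable union of classes.  Let
$\nu_\fa(q)$ be the number of classes in $Y_\fa$ that are contained
in~$[0,q)^m$.  Then
\[
\HK_{R_\pp}(q)=\sum_\fa\nu_\fa(q)\cdot
\dim_\kk T/\bigl(\fa+\ideal{y_1^q-1,\dots,y_l^q-1}\bigr).
\]
The first factor is eventually a quasi-polynomial by
Lemma~\ref{l:count}.  For the second, either $\fa=T$ or
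$\fa=\ideal{y^g-\chi(g):g\in G}$ for a subgroup $G\subseteq\ZZ^l$ and
a character $\chi\colon G\to\kk^*$.  As $y_j^q-1=(y_j-1)^q$, the
factor vanishes unless $\fa\neq T$ and $\chi$ is trivial.  In that
case it is $|\ZZ^l/(G+q\ZZ^l)|$, which for large $q=p^e$ is a constant
multiple of $q^{\,l-\rank G}$.

Now let $\pp$ be arbitrary, with residue field~$K$.  Let $B$ be the
localization of the binomial ring $K\otimes_\kk R$ at the $K$-rational
point $K\otimes_\kk R\to K$.  The map $R_\pp\to B$ is flat and local.
Its closed fiber is a localization of $K\otimes_\kk K$, hence regular
because $\kk$ is perfect.  Lift a regular system of parameters of the
fiber to $w_1,\dots,w_c\in B$.  By the local flatness criterion,
$B/\ideal{w_1^q,\dots,w_c^q}$ is flat over~$R_\pp$, and its closed
fiber has length~$q^c$.  Thus $\HK_B(q)=q^c\HK_{R_\pp}(q)$.  On each
residue class modulo a period, $\HK_{R_\pp}(q)$ is therefore
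eventually a Laurent polynomial in $q$ over~$\QQ$.  Its values are
integers, so the part with negative exponents has values with bounded
denominators.  That part tends to zero, and hence it eventually
vanishes.  The last claim holds since $p^e$ is eventually periodic
modulo every positive integer.
\end{proof}

\begin{remark}
Periodic coefficients occur already for $x^5-y^5$~\cite{Monsky}.  The
rationality of the leading coefficient alone can also be deduced from
the toric case by the associativity formula for multiplicities.  That
formula gives no information on the other coefficients.
\end{remark}

\section{Frobenius graphs}\label{s:graphs}

From now on $\kk$ is perfect of characteristic $p$ and $I$ is unital.
The residues of the monomials in~$R$, together with~$0$, form a
multiplicative monoid~$Q$, the \emph{binoid} of~$R$.  Its nonzero
elements are a basis of~$R$.

\begin{defn}
The binoid $Q$ is \emph{positive} if each nonzero element is the
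residue of only finitely many monomials.  It is \emph{cancellative} if
$ab=ac\neq0$ implies $b=c$, and \emph{reduced} if it has no nonzero
nilpotent elements.
\end{defn}

We assume throughout that $Q$ is positive.  This holds, for example,
if $I$ is homogeneous for positive weights.  It implies that $1$ is
the residue of no other monomial, so that $\mm=\ideal{x_1,\dots,x_n}$
is a maximal ideal of~$R$.  Completions are taken at~$\mm$.

\begin{defn}
The \emph{Frobenius graph} $\Gamma_q$ has vertex set
$Q\setminus\{0\}$, and an edge $v\to x_i^qv$ with label $i$ whenever
$x_i^qv\neq0$.  A \emph{source} is a vertex without incoming edges.
For a connected component $X$ of the underlying undirected graph,
$\mu(X)$ is the number of its sources.
\end{defn}

As $\kk$ is perfect, the vertices form a $\kk$-basis of $F^e_*R$, and
$x_i$ acts along the edges with label~$i$.  Consequently
\begin{equation}\label{eq:split}
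F^e_*R=\bigoplus_X\kk X,
\end{equation}
where $X$ runs through the components of~$\Gamma_q$.  By positivity,
the directed walks ending in a given vertex have bounded length.  Thus
the sources generate $\kk X$, and they are a basis of
$\kk X/\mm\,\kk X$.  Every monomial that represents a source has its
exponent in~$[0,q)^n$.

\begin{lemma}\label{l:finiteTypes}
For each $b$, the modules $\kk X$ with $\mu(X)\le b$, taken over all
$q=p^e$, fall into finitely many isomorphism classes.
\end{lemma}
\begin{proof}
The pairs $(u,v)$ with $x^u=x^v\ne0$ in $Q$ form a semilinear set by
(P1) and~(P2).  By positivity, none of its base points and periods has
the form $(0,v)$ with $v\neq0$.  So there is an integer $C$ with
$|v|\le C|u|$ for all such pairs.  Let $E_X$ be the set of vertices of
$X$ of the form $x^r$ with $r\in[0,q)^n$.  Each of them is $x^{qw}$
times a source, and then $q|w|\le Cnq$.  Hence
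$|E_X|\le b\binom{Cn+n}{n}$ whenever $\mu(X)\le b$.

Fix unital generators of~$I$, with all exponents at most~$D\ge1$.  Let
$N_X$ be the $S$-module with generators $E_X$ and all those relations
$x^w\cdot v=0$ and $x^w\cdot v=x^{w'}\cdot v'$ with $w,w'\in[0,D]^n$
that hold in~$\kk X$.  There are finitely many such presentations with
a bounded number of generators, so it suffices to show
$N_X\cong\kk X$.

The $S$-module $F^e_*S$ is free on the $x^r$ with $r\in[0,q)^n$.  Map
it onto $\bigoplus_XN_X$ by sending $x^r$ to the corresponding
generator, or to zero if $x^r\in I$.  The submodule $F^e_*I$ is
generated by the products $x^rf$, where $f$ is one of the fixed
generators.  Each term of $x^rf$ has the form $x^w\cdot x^{r'}$ with
$w\in[0,D]^n$ and $r'\in[0,q)^n$.  Either all terms vanish in~$R$, or
there are two and they represent the same vertex.  In both cases
$x^rf$ maps to zero.  We obtain a surjection
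$F^e_*R\to\bigoplus_XN_X$ whose composition with the natural map back
to $F^e_*R$ is the identity.  Both maps are thus isomorphisms.
\end{proof}

\begin{cor}\label{c:toral}
If $I$ is homogeneous for a grading of the indeterminates by an
abelian group, and the graded pieces of $R$ have bounded dimension,
then $R$ has FFRT.
\end{cor}
\begin{proof}
We can assume that the degrees of the $x_i$ generate the group~$G$.
The degrees of two sources of one component differ by $q\lambda$ with
$\lambda\in G$.  The image of $\lambda$ in $G\otimes\QQ$ lies in the
bounded set $\sum_i[-1,1]\deg(x_i)$.  Hence $\lambda$ lies in a finite
set that does not depend on~$q$, and $\mu(X)$ is bounded.  Now use
\eqref{eq:split} and Lemma~\ref{l:finiteTypes}.
\end{proof}

The corollary covers monomial quotients of positive affine monoid
rings.  For a converse to Lemma~\ref{l:finiteTypes} we need to show
that a large component is not a sum of many copies of a few modules.

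\begin{lemma}\label{l:multiplicities}
Let $Q$ be cancellative and let $N$ be the completion of~$\kk X$.  If
$N\cong N_1^{m_1}\oplus\dots\oplus N_s^{m_s}$ with pairwise
non-isomorphic indecomposable $\widehat R$-modules~$N_j$, then
\[
m_1^2+\dots+m_s^2\le\mu(X).
\]
\end{lemma}
\begin{proof}
Since $\widehat R$ is complete, $\End(N)/\rad\End(N)$ is a product of
matrix rings of sizes $m_1,\dots,m_s$ over division algebras.  It
therefore suffices to find a $\kk$-subspace of codimension at most
$\mu(X)$ in $\End(N)$ that lies in the Jacobson radical.

By positivity, $N$ consists of all formal, possibly infinite, linear
combinations of the vertices of~$X$.  For $\varphi\in\End(N)$ write
$\varphi(v)=\sum_w\varphi_{v,w}\,w$.  By cancellation, each vertex has
at most one incoming edge with a given label.  Comparing coefficients
in $\varphi(x_i\cdot v)=x_i\cdot\varphi(v)$ thus gives the following.
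\begin{enumerate}
\item[(a)] If $v\to v'$ and $w\to w'$ are edges with label~$i$, then
$\varphi_{v,w}=\varphi_{v',w'}$.
\item[(b)] If $w$ has an outgoing edge with label $i$ and $v$ has
none, then $\varphi_{v,w}=0$.
\item[(c)] If $v$ has an incoming edge with label $i$ and $w$ has
none, then $\varphi_{v,w}=0$.
\end{enumerate}
A word in the letters $i$ and $i^{-1}$ is \emph{readable} at $v$ if it
can be followed from $v$, forward along an edge with label $i$ for the
letter $i$ and backward for~$i^{-1}$.  The resulting walk is unique.
If a word leads from $v$ to $v'$ and from $w$ to~$w'$, then
$\varphi_{v,w}=\varphi_{v',w'}$ by~(a).  Write $v\equiv w$ if the same
words are readable at $v$ and at~$w$, and put
\[
J=\{\varphi\in\End(N):\varphi_{v,w}=0\text{ whenever }v\equiv w\}.
\]
Fix a source~$v_*$.  If $v\equiv w$, then a word that leads from $v$
to $v_*$ leads from $w$ to some $w_*\equiv v_*$, and $w_*$ is again a
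source.  So $J$ is defined by the equations $\varphi_{v_*,w_*}=0$ for
$w_*\equiv v_*$, of which there are at most~$\mu(X)$.

Write $v\rightsquigarrow w$ if $\varphi_{v,w}\ne0$ for some
$\varphi\in\End(N)$.  We claim that on a cycle
$v_0\rightsquigarrow v_1\rightsquigarrow\dots\rightsquigarrow v_r=v_0$
all vertices are equivalent under~$\equiv$.  Suppose that a word is
readable at every~$v_j$, and leads to~$v'_j$.  Then
$v'_j\rightsquigarrow v'_{j+1}$ for all~$j$.  By~(b), if the letter
$i$ is readable at~$v'_{j+1}$, it is readable at~$v'_j$.  By~(c), if
$i^{-1}$ is readable at~$v'_j$, it is readable at~$v'_{j+1}$.  Going
around the cycle, each letter is readable at all $v_j'$ or at none.
The claim follows by induction on the length of words.

Let $\varphi\in J$ and $\psi\in\End(N)$.  Their matrices on $N/\mm N$
are obtained by restricting $v$ and $w$ to sources.  Put $r=\mu(X)$.
An entry of the matrix of $(\psi\varphi)^r$ is a sum of products
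\[
\varphi_{v_0,v_1}\psi_{v_1,v_2}\cdots
\varphi_{v_{2r-2},v_{2r-1}}\psi_{v_{2r-1},v_{2r}}
\]
in which all $v_j$ are sources.  Two of $v_0,v_2,\dots,v_{2r}$
coincide.  If the product were nonzero, the claim would give a nonzero
factor $\varphi_{v,w}$ with $v\equiv w$, contrary to $\varphi\in J$.
Hence $\psi\varphi$ is nilpotent on~$N/\mm N$.  By Nakayama's lemma
$1-\psi\varphi$ is surjective, and thus invertible.  As $\psi$ was
arbitrary, $\varphi$ lies in the radical.
\end{proof}

\begin{thm}\label{t:sources}
For a positive and cancellative binoid the following are equivalent.
\begin{enumerate}
\item $R$ has FFRT.
\item $\widehat R$ has FFRT.
\item The numbers $\mu(X)$ are bounded, where $X$ runs through the
components of all~$\Gamma_{p^e}$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{l:finiteTypes} shows that (3) implies~(1), and (1)
implies~(2) because $F^e_*$ commutes with completion.  Assume~(2).  By
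the Krull--Schmidt theorem there are indecomposable modules
$N_1,\dots,N_s$ such that the completion of every $\kk X$ has the form
$\bigoplus_jN_j^{m_j}$.  Let $\mu_j$ be the minimal number of
generators of~$N_j$.  The Cauchy--Schwarz inequality and
Lemma~\ref{l:multiplicities} give
\[
\mu(X)^2=\Bigl(\sum_jm_j\mu_j\Bigr)^2
\le\sum_jm_j^2\cdot\sum_j\mu_j^2\le\mu(X)\sum_j\mu_j^2 .
\]
So $\mu(X)\le\sum_j\mu_j^2$.
\end{proof}

\section{Faces and holonomy}\label{s:holonomy}

In this section $Q$ is positive, cancellative and reduced.  A
\emph{face} is a subset $\sigma\subseteq Q\setminus\{0\}$ that
contains $1$ and satisfies $ab\in\sigma$ if and only if
$a,b\in\sigma$.  A face is generated by the $x_i$ that it contains, so
there are finitely many.  Each nonzero $a\in Q$ lies in a smallest
face, which consists of the divisors of its powers.

Each face is a cancellative monoid.  We write $L_\sigma$ for its group
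of fractions, in additive notation, and put
$V_\sigma=L_\sigma\otimes\QQ$.  For $\tau\subseteq\sigma$ there are
inclusions $L_\tau\subseteq L_\sigma$ and $V_\tau\subseteq V_\sigma$.
The face $\sigma$ spans a pointed cone in~$V_\sigma$, whose faces
correspond to the faces contained in~$\sigma$.  The groups $L_\sigma$
may have torsion.  We fix an integer $c>0$ that annihilates all of it
and identify $L'_\sigma=cL_\sigma$ with a lattice in~$V_\sigma$.

\begin{defn}\label{d:holonomy}
A \emph{walk} is a sequence $P=(\sigma_0,\dots,\sigma_r)$ of faces in
which consecutive members are comparable.  A step up from $\tau$ to
$\sigma$ acts by the inclusion $V_\tau\to V_\sigma$.  A step down acts
by its inverse, which is defined on the subspace $V_\tau$
of~$V_\sigma$.  The \emph{transport} along $P$ is the composition
$h_P\colon D_P\to V_{\sigma_r}$ of these maps, on the largest subspace
$D_P\subseteq V_{\sigma_0}$ where it is defined.  The \emph{holonomy}
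$H$ of $Q$ is the set of all transports, each recorded with its domain
and its two end faces.
\end{defn}

Transports are injective.  The reversed walk $\overline P$ gives the
inverse map, and the concatenation $PP'$ gives the composition.  The
\emph{rank} of $P$ is $\dim D_P$.

\begin{thm}\label{t:holonomy}
Let $Q$ be positive, cancellative and reduced, and let $\kk$ be a
perfect field of any positive characteristic.  Then $R$ has FFRT if
and only if the holonomy of $Q$ is finite.
\end{thm}

The proof takes four lemmas.  Let $\Delta$ be the graph whose vertices
are the pairs $(\sigma,v)$ with $v\in V_\sigma$, and in which
$(\tau,v)$ is joined to $(\sigma,v)$ for $\tau\subsetneq\sigma$.
Similarly, $\Delta_q$ has the vertices $(\sigma,\alpha)$ with
$\alpha\in L_\sigma/qL_\sigma$, and its edges are given by the maps
$L_\tau/qL_\tau\to L_\sigma/qL_\sigma$.  These maps need not be
injective.

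\begin{lemma}\label{l:finite}
The following are equivalent.
\begin{enumerate}
\item The holonomy is finite.
\item The components of $\Delta$ have bounded size.
\item Whenever the transport along a closed walk maps a subspace onto
itself, the induced automorphism has finite order.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2) and~(3).  Assume that all components have at
most $b$ vertices, and call a walk short if it has fewer than $b$
steps.  Let $P$ be any walk.  For each $v\in D_P$ there is a short
walk $P'$ with the same ends and $h_{P'}(v)=h_P(v)$.  A $\QQ$-vector
space is not a finite union of proper subspaces, so $h_P$ is a
restriction of a single such~$h_{P'}$.  Appending a step up to $P$
preserves the domain, and appending a step down to $\tau$ intersects
it with $h_{P'}^{-1}(V_\tau)$.  By induction, every domain is an
intersection of subspaces from a fixed finite list.  This proves~(1).

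Assume~(3).  We show by descending induction on $r$ that there are
finitely many transports of rank~$r$.  Let $P$ have rank~$r$, so that
all its subwalks have rank at least~$r$.  Repeatedly cut off the
shortest initial piece of positive length and rank~$r$.  This gives
$P=P_1\cdots P_sP'$, where $P'$ has length zero or rank greater
than~$r$.  The same is true of each $P_i$ without its last step.  By
induction, the transports of all pieces belong to a finite set that
does not depend on~$P$.  Comparing dimensions, the image of $h_{P_i}$
is the domain of~$h_{P_{i+1}}$.  Thus $h_{P_1\cdots P_s}$ lies in the
groupoid generated by a fixed finite set of transports of rank~$r$.
The automorphism groups of this groupoid are finitely generated linear
groups, and by~(3) all their elements have finite order.  Such groups
are finite by Schur's theorem \cite[\S36]{CR}, and so the groupoid is
finite.
\end{proof}

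\begin{lemma}\label{l:components}
There is a bijection between the components $X$ of $\Gamma_q$ and the
components $\Omega$ of~$\Delta_q$, and a constant $C$ independent
of~$q$, such that $C^{-1}|\Omega|\le\mu(X)\le C|\Omega|$.
\end{lemma}
\begin{proof}
For a vertex $(\sigma,\alpha)$ of $\Delta_q$, let $\sigma_\alpha$ be
the set of elements of $\sigma$ in the class~$\alpha$.  It is not
empty because $a-b$ is congruent to $a+(q-1)b$.  It is connected
in~$\Gamma_q$, because $m-m'=q(a-b)$ with $a,b\in\sigma$ gives
$m+qb=m'+qa$.  Every vertex and every edge of $\Gamma_q$ lies in one
of these sets.  Adjacent vertices of $\Delta_q$ have nested sets.
Conversely, if two sets contain a common element~$m$, the two vertices
are connected in $\Delta_q$ through the smallest face containing~$m$.
So the components of $\Gamma_q$ are the unions
$X=\bigcup_{(\sigma,\alpha)\in\Omega}\sigma_\alpha$.

Following edges backward does not leave~$\sigma_\alpha$, so each
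$\sigma_\alpha$ contains a source.  For each $\sigma$, a source lies
in at most one~$\sigma_\alpha$.  This gives the lower bound.  Two
sources in $\sigma_\alpha$ differ by $q\lambda$, where the image of
$\lambda\in L_\sigma$ in $V_\sigma$ lies in
$\sum_{x_i\in\sigma}[-1,1]x_i$.  There are finitely many
such~$\lambda$, which gives the upper bound.
\end{proof}

\begin{lemma}\label{l:lift}
If, for infinitely many~$q$, all components of $\Delta_q$ have at most
$b$ vertices, then the same holds for~$\Delta$.
\end{lemma}
\begin{proof}
Suppose that $\Delta$ has a connected subgraph with $b+1$ vertices.
After multiplying by a common positive integer, all its vectors lie in
the lattices~$L'_\sigma$.  Reduction modulo $q$ maps it to a connected
subgraph of~$\Delta_q$, and for large $q$ the vertices remain
distinct.
\end{proof}

The converse is harder, since a path in $\Delta_q$ need not lift
to~$\Delta$.  Each step can introduce a torsion error, and we have to
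show that these errors do not accumulate.

\begin{lemma}\label{l:bounded}
If the holonomy is finite, then the components of $\Delta_q$ have size
bounded independently of~$q$.
\end{lemma}
\begin{proof}
Let $\cA_\sigma$ be the finite set of domains of walks starting
at~$\sigma$.  It contains $V_\sigma$, and it is closed under
intersection since $D_P\cap D_{P'}=D_{P\overline PP'}$.  For
$A\in\cA_\sigma$, let $K_A$ be the set of $v\in A$ with
$h_P(v)\in L'_{\sigma'}$ for all faces $\sigma'$ and all walks $P$
from $\sigma$ to $\sigma'$ with $A\subseteq D_P$.  As $H$ is finite,
$K_A\subseteq L'_\sigma$ is a lattice of full rank in~$A$.
Concatenation with $P$ and $\overline P$ shows that for each such walk
\begin{equation}\label{eq:invariant}
h_P(A)\in\cA_{\sigma'}\qquad\text{and}\qquad h_P(K_A)=K_{h_P(A)}.
\end{equation}
Choose an integer $N>0$ such that, for all $\sigma$ and all
$A,B\in\cA_\sigma$,
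\begin{enumerate}
\item[(i)] $N$ annihilates the torsion of $L_\sigma/(K_A+K_B)$, and
\item[(ii)] $N(K_A\cap B)\subseteq K_B$ if $B\subseteq A$.
\end{enumerate}
In particular $NL_\sigma\subseteq K_{V_\sigma}$.  None of these
choices involves~$q$.

Now fix~$q$.  Call $v\in K_A$ \emph{generic} in $A$ if
$Nv\notin qK_A+(K_A\cap B)$ for all $B\in\cA_\sigma$ with
$B\subsetneq A$.  This depends only on $Nv$ modulo $qK_A$, and by
\eqref{eq:invariant} it is preserved by transports defined on~$A$.  We
claim the following.
\begin{enumerate}
\item[($*$)] Let $A,B\in\cA_\sigma$ with $\dim B\le\dim A$.  If
$v\in K_A$ is generic, $v'\in K_B$, and $v-v'\in qL_\sigma$, then
$A=B$ and $Nv-Nv'\in qK_A$.
\end{enumerate}
Indeed, write $v-v'=q\lambda$.  By~(i), $N\lambda=w-w'$ with
$w\in K_A$ and $w'\in K_B$.  Then $Nv-qw=Nv'-qw'$ lies in
$K_A\cap K_B$.  Genericity forces $A\cap B=A$, hence $A=B$, and
$Nv-Nv'=q(w-w')\in qK_A$.

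Let $\Omega$ be a component of~$\Delta_q$.  For $j\ge1$, let
$d_j(\sigma,\alpha)$ be the least dimension of an $A\in\cA_\sigma$
such that $N^j\alpha$ has a representative in~$K_A$, and let $d_j$ be
the maximum of this number over~$\Omega$.  Since
$n\ge d_1\ge d_2\ge\dots\ge0$, there is $j\le2n+1$ with
$d_j=d_{j+2}$.  Call this value~$r$.  At each vertex $(\sigma,\alpha)$
of $\Omega$ choose a pair $(A,v)$ with $A\in\cA_\sigma$ of dimension
at most $r$ and $v\in K_A$ representing~$N^j\alpha$.  Pick a vertex
with $d_{j+2}(\sigma_0,\alpha_0)=r$, and let $(A_0,v_0)$ be its pair.
Then $\dim A_0=r$.  Moreover $v_0$ is generic, since otherwise (ii)
would give a representative of $N^{j+2}\alpha_0$ in some $K_B$ with
$B\subsetneq A_0$.

Consider a path in $\Omega$ from $(\sigma_0,\alpha_0)$ to a vertex
$(\sigma,\alpha)$ with pair $(A,v)$, and let $P$ be its walk of faces.
We show by induction on its length that
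\begin{equation}\label{eq:track}
A_0\subseteq D_P,\qquad A=h_P(A_0),\qquad Nv-Nh_P(v_0)\in qK_A .
\end{equation}
These conditions imply that $\dim A=r$ and that $v$ is generic.
Append an edge, leading to a vertex with pair $(A',v')$.
By~\eqref{eq:invariant} both pairs can be regarded as pairs for the
larger face $\rho$ of this edge, and there $v-v'\in qL_\rho$.  By
($*$), $A=A'$ and $Nv-Nv'\in qK_A$.  In particular $A$ lies in the
space of the smaller face, so the new step is defined on~$A$, and
\eqref{eq:track} holds for the longer path.

By \eqref{eq:track}, $N^{j+1}\alpha$ is the class of $Nh_P(v_0)$.  The
finite group $L_\sigma/qL_\sigma$ is generated by $n$ elements, so
multiplication by $N^{j+1}$ has a kernel of size at most
$N^{(j+1)n}$.  Therefore $|\Omega|\le|H|\cdot N^{(2n+2)n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holonomy}]
By Theorem~\ref{t:sources} and Lemma~\ref{l:components}, $R$ has FFRT
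if and only if the components of all $\Delta_{p^e}$ have bounded size.
This holds for finite holonomy by Lemma~\ref{l:bounded}, and it
implies finite holonomy by Lemmas~\ref{l:lift} and~\ref{l:finite}.
\end{proof}

\begin{remark}
Given the spaces $V_\sigma$ and their inclusions, the criterion is
decidable.  List the transports by the length of the walk.  If $H$ is
finite, the list becomes closed under appending a step.  Otherwise, by
Lemma~\ref{l:finite}, some closed walk has infinite order on the
largest subspace that it maps onto itself.  Both events are recognized
by linear algebra over~$\QQ$.
\end{remark}

\section{Toric face rings}\label{s:toricface}

A monoidal complex is a finite family of positive affine monoids glued
along faces, so that any two meet in a common face.  Its \emph{toric
face ring} has their union as a basis.  Two basis elements are
multiplied in a monoid that contains both, and their product is zero
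if there is none~\cite{BKR,OY}.  The binoid of such a ring is
positive, cancellative and reduced, so Theorem~\ref{t:holonomy}
applies to every toric face ring.  The Krull dimension is the largest
of the numbers $\dim V_\sigma$, which we call the dimensions of the
faces.

\begin{cor}\label{c:positive}
A toric face ring has FFRT in each of the following cases.
\begin{enumerate}
\item The complex is supported on a fan, so that all $V_\sigma$ embed
compatibly into one vector space.
\item All cones are simplicial.  This holds if $\dim R\le2$.
\item All faces are normal monoids and $\dim R\le3$.
\end{enumerate}
\end{cor}
\begin{proof}
We bound the components of~$\Delta$.  In case~(1) a component has at
most one vertex for each face.  In case~(2) the same is true, because
all $V_\sigma$ embed compatibly into the direct sum of the spaces
$V_\rho$ of the one-dimensional faces~$\rho$.

In case~(3), normality gives $L_\tau=L_\sigma\cap V_\tau$ for
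$\tau\subseteq\sigma$.  Leaving aside the component of the zero
vectors, all vectors in a component are therefore the same positive
multiple of primitive lattice vectors.  Vertices have boundedly many
neighbors, and no two vertices on three-dimensional faces are
adjacent.  So it suffices to bound the number of vertices $(\tau,v)$
with $\dim V_\tau\le2$ in a component.  If there are at least two,
then for each of them $v\in V_\tau\cap V_{\tau'}$, where
$\tau'\neq\tau$ has dimension at most two and the intersection is
taken in a face containing both.  This confines $v$ to finitely many
lines, and there are two possibilities on each line.
\end{proof}

The next two examples show that both dimension bounds are sharp.  In
each of them the indeterminates come in three blocks, $\pp_i$ is the
ideal generated by the $i$-th block, and
\[
I=I_{12}+I_{23}+I_{31}+\pp_1\pp_2\pp_3 .
\]
Here $I_{ij}\subseteq\pp_i\pp_j$ is a unital binomial prime in the
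blocks $i$ and~$j$, homogeneous in each of them.  A nonzero monomial
involves at most two blocks, and the monomials in the blocks $i$ and
$j$ are subject only to~$I_{ij}$.  So $R$ is a standard graded toric
face ring with three maximal faces~$\sigma_{ij}$.  They meet in the
free monoids $\tau_i$ on the single blocks.  Let
$P=(\tau_1,\sigma_{12},\tau_2,\sigma_{23},\tau_3,\sigma_{31},\tau_1)$.

\begin{example}\label{e:three}
Let the blocks be $\{x_i,y_i\}$ and
\[
I_{12}=\ideal{x_1y_2-y_1x_2},\quad
I_{23}=\ideal{x_2y_3-y_2x_3},\quad
I_{31}=\ideal{x_3^2y_1-y_3^2x_1}.
\]
Let $v_i\in V_{\tau_i}$ be the vector of $y_i/x_i$.  The three maximal
faces impose $v_1=v_2$, $v_2=v_3$, and $2v_3=v_1$, respectively.  Thus
$h_P(v_1)=v_1/2$.  This reduced ring of dimension three does not have
FFRT in any characteristic.  If the three binomials are replaced by
the parity binomials $x_ix_j-y_iy_j$ of~\cite{KSW}, then each maximal
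face only reverses a sign and $h_P(v_1)=-v_1$.  That ring has FFRT by
Corollary~\ref{c:positive}(3).
\end{example}

\begin{example}\label{e:four}
Let the blocks be $\{x_i,y_i,z_i\}$.  Let $I_{12}$ and $I_{23}$ be
generated by the $2\times2$ minors of the matrices whose rows are the
respective blocks, and let
\[
I_{31}=\ideal{y_3x_1-x_3y_1,\;x_3z_1-z_3y_1}.
\]
For a suitable term order, the two generators have the coprime leading
terms $y_3x_1$ and~$x_3z_1$.  So they form a Gr\"obner basis, and
$y_1$ is a nonzerodivisor modulo~$I_{31}$.  After inverting $y_1$ the
equations can be solved for $x_3$ and~$z_3$, so $I_{31}$ is prime.
Its initial ideal is square-free, and hence $\sigma_{31}$ is normal
\cite[Proposition~13.15]{GBCP}.  The determinantal faces are normal as
well.  Let $v$ and $w$ be the vectors of $y_1/x_1$ and~$z_1/x_1$.
Then
\[
h_P(v)=v\qquad\text{and}\qquad h_P(w)=w-v .
\]
This map has infinite order, so the four-dimensional ring $R$ does not
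have FFRT in any characteristic.  It is nevertheless $F$-pure.  By
normality the maps $L_\tau/qL_\tau\to L_\sigma/qL_\sigma$ are
injective, so the component of $1$ in $\Gamma_q$ is the union of the
sets $\sigma\cap qL_\sigma=q\sigma$.  It contributes the free summand
$R\cdot1$ to~\eqref{eq:split}.
\end{example}

Our classification does not extend to all reduced binomial rings, and
we do not know which of them have FFRT.  The last example shows that
without cancellation the answer cannot be read off from the sizes of
the components.

\begin{example}\label{e:noncanc}
Let $R=\kk[x,y,z]/\ideal{xz-yz}$.  The $q$ monomials of degree $q-1$
in $x$ and $y$ are sources of~$\Gamma_q$, and each has an edge
to~$x^{q-1}z^q$.  So $\mu(X)$ is unbounded.  In the coordinates $x$,
$x-y$, $z$, however, the ideal is monomial, and $R$ has FFRT by
Corollary~\ref{c:toral}.
\end{example}

\end{document}
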